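\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BW}{d_{\mathrm{BW}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[AOT between a Gaussian and an arbitrary process]{Adapted optimal transport between a Gaussian process and an arbitrary process}
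\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adapted optimal transport, Gaussian process, independent innovations, semimartingale characteristics, elliptical distribution, barycenter}

\begin{document}

\begin{abstract}
We compute the adapted $2$-Wasserstein distance between a Gaussian process and an arbitrary square-integrable process, in discrete or continuous time, and describe the optimal bicausal couplings. The formula holds for every second marginal exactly when the first has independent innovations. We also find the distance between elliptical distributions whose generators are both log-convex or both log-concave.
\end{abstract}

\maketitle

\section{Introduction}
{\it Adapted optimal transport} compares two stochastic processes through couplings under which neither can anticipate the other. The resulting distance $\AW_2$ controls the values of dynamic optimization problems, but it is rarely computable. Definitions are collected in Section \ref{sec:AOT}, and background can be found in \cite{BBBE20, BBLZ17, BBP21, BBPSZ25, L18}.

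The basic explicit result is due to Gunasingam and Wong \cite[Theorem 1.1]{GW25}. For non-degenerate $\mu = \mathcal{N}(a, A)$ and $\nu = \mathcal{N}(b, B)$ on $\R^N$, with Cholesky decompositions $A = LL^\top$ and $B = MM^\top$, it states that
\begin{equation} \label{eqn:GW}
\AW_2^2(\mu, \nu) = \|a - b\|^2 + \Tr(A) + \Tr(B) - 2\sum_{t=1}^N |(L^\top M)_{tt}|.
\end{equation}
This has been extended to multivariate processes with entropic regularization \cite{AHP24}, to degenerate and filtered processes \cite{ABGHP26, GW26}, and to continuous time \cite{JL25}. In these extensions {\it both} marginals are Gaussian. Solutions are also known for co-monotone pairs \cite{BBLZ17, BKR22, JL25, R85}, for a marginal with independent coordinates \cite{BBLZ17}, and for two L\'evy processes \cite{KL25, LO26}. Here we remove all hypotheses on the second marginal except square integrability, and we determine exactly which first marginals the resulting formula allows.

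Regard the whole path $X$ as one random vector and let $\hat X_t = \bE[X|\cF^X_t]$ be its forecast at time $t$. We say that $X$ has {\it independent innovations} if $\hat X_t - \hat X_s$ is independent of $\cF_s^X$ whenever $s \le t$. Gaussian processes have this property, and so do linear processes driven by independent or L\'evy noise, in the filtration of the noise. Let $p_t^X$ be the conditional law of the jump $\Delta \hat X_t$ given $\cF^X_{t-}$. In discrete time this is the law of $\hat X_t - \hat X_{t-1}$ given $X_{1:(t-1)}$.

\begin{theorem} \label{thm:discrete}
Let $\mu, \nu \in \mathcal{P}_2(\R^{dN})$ be laws of $\R^d$-valued processes with means $a, b$ and covariance matrices $A, B$. If $\mu$ has independent innovations, then
\begin{equation} \label{eqn:discrete}
\AW_2^2(\mu, \nu) = \|a - b\|^2 + \sum_{t=1}^N \bE_\nu \big[ \W_2^2(p_t^X, p_t^Y) \big].
\end{equation}
In particular, if $d = 1$ and $\mu = \mathcal{N}(a, LL^\top)$ is non-degenerate, then for every $\nu$
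\begin{equation} \label{eqn:quantile}
\AW_2^2(\mu, \nu) = \|a - b\|^2 + \Tr(A) + \Tr(B) - 2\sum_{t=1}^N \bE_\nu \int_0^1 Q_t(u) \Phi^{-1}(u) \, \dd u.
\end{equation}
Here $\Phi$ is the standard normal distribution function, and $Q_t$ is the conditional quantile function of $\zeta_t := \bE[(L^\top Y)_t | Y_{1:t}]$ given $Y_{1:(t-1)}$.
\end{theorem}

For Gaussian $\nu$ the conditional law of $\zeta_t$ is normal with standard deviation $|(L^\top M)_{tt}|$, so \eqref{eqn:quantile} reduces to \eqref{eqn:GW}.

Our main theorem allows continuous time, general filtrations, jumps, and paths in any separable Hilbert space. Let $c^X_t \dd V_t$ be the covariance of the continuous part of the martingale $\hat X$, and let $F^X_t(\dd x) \dd V_t$ be the compensator of its jumps. We use the same clock $V$ for $\hat X$ and $\hat Y$. Let $J$ be the countable set of times $t$ with $\bP(\Delta \hat X_t \neq 0) > 0$, and put $J^c = (0,T] \setminus J$. Finally, let $\BW$ be the Bures-Wasserstein distance and $\W_\circ$ the quadratic transport distance between L\'evy measures. Precise definitions are in Section \ref{sec:continuous}.

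\begin{theorem} \label{thm:main}
Let $\bX$ be a filtered process with mean $a$. If $\bX$ has independent innovations, then for every filtered process $\bY$, with mean $b$,
\begin{equation} \label{eqn:main}
\begin{split}
\AW_2^2(\bX, \bY) = \|a - b\|^2 &+ \bE \sum_{t \in J} \W_2^2(p_t^X, p_t^Y) \\
&+ \bE \int_{J^c} \big( \BW^2(c_t^X, c_t^Y) + \W_\circ^2(F_t^X, F_t^Y) \big) \dd V_t,
\end{split}
\end{equation}
and an optimal bicausal coupling exists. Conversely, if \eqref{eqn:main} holds for every $\bY$, with expectations under the product measure, then $\bX$ has independent innovations.
\end{theorem}

The characteristics of $\hat X$ are deterministic when $\bX$ has independent innovations. The right hand side of \eqref{eqn:main} is then an expectation over $\bY$ alone, and it involves only static transport problems.

Whether \eqref{eqn:GW} extends to elliptical distributions was raised in \cite[Remark 4.5(ii)]{GW25}, following a suggestion of R\"uschendorf. Their innovations are dependent, so a separate argument is needed. A random vector $\xi$ is {\it spherical} if its law is invariant under orthogonal maps. If it has density $g(\|x\|^2)$, then $g$ is its {\it generator}.

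\begin{theorem} \label{thm:elliptical}
Let $\xi, \eta$ be spherical in $\R^N$ with identity covariance. Let $\mu, \nu$ be the laws of $a + L\xi$ and $b + M\eta$, with $A, B, L, M$ as in \eqref{eqn:GW}. Suppose that
\begin{itemize}
\item[(i)] $\xi$ and $\eta$ have the same law, or one of them is Gaussian; or
\item[(ii)] they have generators which are both log-convex, or both log-concave, on $(0, \infty)$.
\end{itemize}
Let $\kappa_t = \bE[\xi_t \eta_t]$ under the Knothe-Rosenblatt coupling of $\xi$ and $\eta$. Then
\begin{equation} \label{eqn:elliptical}
\AW_2^2(\mu, \nu) = \|a - b\|^2 + \Tr(A) + \Tr(B) - 2\sum_{t=1}^N \kappa_t |(L^\top M)_{tt}|.
\end{equation}
\end{theorem}

Mixtures of log-convex functions are log-convex, so (ii) covers any two scale mixtures of non-degenerate Gaussians. When one generator is log-convex and the other log-concave, \eqref{eqn:elliptical} can fail for every choice of constants $\kappa_t$ (Example \ref{eg:mixed}). The non-adapted elliptical problem is studied in \cite{AR26}.

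The three theorems are proved in Sections \ref{sec:discrete}, \ref{sec:continuous} and \ref{sec:elliptical}. In place of dynamic programming we use the orthogonality of martingale increments, as was done for Gaussian noise in \cite{JL25} and under a martingale difference condition in \cite{GW26}. Applying it to the path-valued forecasts makes it available for all processes. Most of the work lies in constructing, in continuous time, a bicausal coupling that attains the resulting bound. Section \ref{sec:examples} contains examples and answers a question of \cite{GMWW26} on barycenters of Ornstein-Uhlenbeck processes. Section \ref{sec:conclusion} lists what remains open.

\section{Adapted optimal transport} \label{sec:AOT}
Fix $T > 0$ and a real separable Hilbert space $H$ with inner product $x \cdot y$. The main cases are the path spaces $\R^{dN}$ and $L^2([0,T]; \R^d)$. A {\it filtered process} $\bX = (\Omega^X, \bF^X, \bP^X, X)$ consists of a Polish space with a completed Borel probability measure, a filtration $\bF^X = (\cF^X_t)_{0 \le t \le T}$ satisfying the usual conditions, and $X \in L^2(\cF_T^X; H)$. We take $\cF_0^X$ to be trivial, since initial information can be modelled by starting time earlier. The martingale $\hat X$ is always taken to be c\`adl\`ag.

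\begin{definition}[Adapted Wasserstein distance]
A coupling $\pi$ of $\bP^X$ and $\bP^Y$ is bicausal if, for each $t$, the $\sigma$-fields $\cF_T^X$ and $\cF_t^Y$ are conditionally independent given $\cF_t^X$, and the same holds with $X$ and $Y$ exchanged. We let $\AW_2^2(\bX, \bY)$ be the infimum of $\bE_\pi \|X - Y\|^2$ over bicausal $\pi$.
\end{definition}

This is the strict adapted distance in the terminology of \cite{BBPSZ25}. A filtration is {\it immersed} in a larger one if its martingales remain martingales. Under a bicausal coupling, $\bF^X$ and $\bF^Y$ are immersed in $(\cF_t^X \vee \cF_t^Y)_t$. By right continuity they are also immersed in its usual augmentation, which we call the {\it joint filtration}.

A law $\mu$ on $\R^{dN}$ with finite second moment defines a filtered process with $T = N$ and $\cF_t^X = \sigma(X_{1:\lfloor t \rfloor})$, where $X_{1:t} = (X_1, \ldots, X_t)$. By \cite[Proposition 5.1]{BBLZ17}, a coupling of two such laws is bicausal exactly when, for each $t$, the law of $(X_t, Y_t)$ given the joint past couples the kernels $\mu_t(\cdot|X_{1:(t-1)})$ and $\nu_t(\cdot|Y_{1:(t-1)})$. For $d = 1$, choosing the comonotonic coupling at each step gives the {\it Knothe-Rosenblatt coupling}.

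\begin{lemma}
Suppose $\bF^X$ is the usual augmentation of a filtration $(\cF^0_t)$ generated by random variables which, together with $X$, form a Gaussian family. Then $\bX$ has independent innovations.
\end{lemma}
\begin{proof}
For $u \le v$, the vector $\bE[X|\cF^0_v] - \bE[X|\cF^0_u]$ is jointly Gaussian with the generators of $\cF_u^0$ and uncorrelated with them. It is therefore independent of $\cF_u^0$. Let $u \downarrow s$ and $v \downarrow t$, keeping $v = T$ if $t = T$.
\end{proof}

\section{Discrete time} \label{sec:discrete}
Theorem \ref{thm:discrete} has a short direct proof, which also serves as a guide to the next section.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Under a bicausal coupling $\pi$, the process $\hat X - \hat Y$ is a martingale in the joint filtration, running from $a - b$ to $X - Y$. Hence
\[
\bE_\pi \|X - Y\|^2 = \|a - b\|^2 + \sum_{t=1}^N \bE_\pi \|\Delta \hat X_t - \Delta \hat Y_t\|^2 .
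\]
Given the joint past, the law of $(\Delta \hat X_t, \Delta \hat Y_t)$ couples $p_t^X$ and $p_t^Y$. So the $t$-th term is at least $\bE_\pi [\W_2^2(p_t^X, p_t^Y)]$. As $p_t^X$ is deterministic, this bound does not depend on $\pi$.

To attain it, choose an optimal coupling $\rho_t$ of $p_t^X$ and $p_t^Y$ measurably in $y_{1:(t-1)}$ \cite[Corollary 5.22]{V09}. Given the joint past, draw $(u, v)$ from $\rho_t$. Then draw $x_t$ from the law of $X_t$ given $X_{1:(t-1)} = x_{1:(t-1)}$ and $\Delta \hat X_t = u$, and draw $y_t$ in the same way from $y_{1:(t-1)}$ and $v$. The pair $(x_t, y_t)$ couples the one-step kernels of $\mu$ and $\nu$, and its innovations are $(u,v)$. This defines a bicausal coupling and proves \eqref{eqn:discrete}.

Now let $X = a + L\epsilon$ with $\epsilon \sim \mathcal{N}(0, I)$. Then $\Delta \hat X_t = \epsilon_t L_{\cdot t}$, where $L_{\cdot t}$ is the $t$-th column of $L$, and
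\[
\Delta \hat X_t \cdot \Delta \hat Y_t = \epsilon_t \big( \zeta_t - \bE[\zeta_t | Y_{1:(t-1)}] \big).
\]
The conditional expectation of this product is largest exactly when $\epsilon_t$ and $\zeta_t$ are conditionally comonotonic, and it then equals $\int_0^1 Q_t \Phi^{-1} \dd u$. Since $\sum_t \bE \|\Delta \hat X_t\|^2 = \Tr(A)$ and $\sum_t \bE \|\Delta \hat Y_t\|^2 = \Tr(B)$, we obtain \eqref{eqn:quantile}.
\end{proof}

The equality case extends \cite[Corollaries 4.4 and 4.6]{GW25}.

\begin{corollary}[Optimal couplings in discrete time]
In the setting of \eqref{eqn:quantile}, a bicausal coupling is optimal if and only if, for each $t$, the variables $\epsilon_t$ and $\zeta_t$ are comonotonic given the joint past. Moreover:
\begin{itemize}
\item[(i)] The Knothe-Rosenblatt coupling is optimal if and only if, for each $t$ and given $Y_{1:(t-1)}$, the variable $\zeta_t$ is a.s.~a non-decreasing function of $Y_t$.
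\item[(ii)] The optimal coupling is unique if and only if, for each $t$ and given $Y_{1:(t-1)}$, the variable $Y_t$ is a.s.~constant on each event $\{\zeta_t = z\}$ of positive conditional probability.
\end{itemize}
\end{corollary}
\begin{proof}
The first claim was shown above. It gives (i), because under the Knothe-Rosenblatt coupling $Y_t$ is the conditional quantile transform of $\Phi(\epsilon_t)$. For (ii), fix the past. Optimality prescribes the laws of $(\epsilon_t, \zeta_t)$ and $(\zeta_t, Y_t)$, and leaves free the coupling of $\epsilon_t$ and $Y_t$ given $\zeta_t = z$. That coupling is unique exactly when one of its marginals is a point mass. Given $\zeta_t = z$, the variable $\epsilon_t$ is constant if $z$ is not an atom, and is atomless otherwise.
\end{proof}

\section{Continuous time} \label{sec:continuous}
Let $Z$ be a square-integrable c\`adl\`ag martingale in $H$ with continuous part $Z^c$, and let $\langle Z \rangle$ be the compensator of $\|Z\|^2$. Let $V$ be a predictable increasing process with $\dd \langle Z \rangle \ll \dd V$. The {\it characteristics} of $Z$ are $c_t \dd V_t$ and $F_t(\dd z) \dd V_t$. Here $c$ is a predictable process of positive trace class operators with $[h \cdot Z^c, k \cdot Z^c] = \int h \cdot c_t k \, \dd V_t$ for $h, k \in H$. The predictable kernel $F$ on $H \setminus \{0\}$ satisfies, for all predictable $f \geq 0$,
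\begin{equation} \label{eqn:compensator}
\bE \sum_{t: \Delta Z_t \neq 0} f(t, \Delta Z_t) = \bE \iint f(t, z) F_t(\dd z) \dd V_t .
\end{equation}
For these objects, and for stochastic integration in $H$, see \cite{M82} and \cite[Chapter II]{JS03}. We use four standard facts.
\begin{itemize}
\item[(C1)] $\dd \langle Z \rangle_t = \big( \Tr c_t + \int \|z\|^2 F_t(\dd z) \big) \dd V_t$, and $c_t \dd V_t$ has no atoms.
\item[(C2)] For fixed $t$, the measure $F_t \Delta V_t$ is the conditional law of $\Delta Z_t$ given $\cF_{t-}$, restricted to $H \setminus \{0\}$ \cite[II.1.17]{JS03}.
\item[(C3)] The characteristics and $Z^c$ do not change when the filtration is replaced by a larger one in which it is immersed.
\item[(C4)] The increments of $Z$ are independent of the past of the filtration if and only if the characteristics are deterministic. They then determine the law of $Z - Z_0$. This is \cite[II.4.15]{JS03}, applied to the finite-dimensional projections of $Z$.
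\end{itemize}

For positive trace class operators $c$ and $e$, put
\[
\BW^2(c, e) = \Tr c + \Tr e - 2 \|c^{1/2} e^{1/2}\|_*,
\]
where $\|\cdot\|_*$ is the trace norm. This defines a metric \cite{MPZ19}.

Let $\mathcal{M}_2(H)$ be the set of measures $F$ on $H \setminus \{0\}$ with $\int \|x\|^2 \dd F < \infty$. It is a Polish space under weak convergence of the finite measures $\|x\|^2 F(\dd x)$ on $H \setminus \{0\}$. Let $\Gamma(F, G)$ be the set of $\gamma \in \mathcal{M}_2(H \times H)$ whose marginals agree with $F$ and $G$ away from the origin. Following \cite{FG10, GMS19}, put
\begin{equation} \label{eqn:Levy.distance}
\W_\circ^2(F, G) = \inf_{\gamma \in \Gamma(F, G)} \int \|x - y\|^2 \gamma(\dd x \dd y).
\end{equation}
Both $\BW^2$ and $\W_\circ^2$ are jointly homogeneous of degree one. Hence the integral in \eqref{eqn:main} does not depend on the clock, and in this section we take $V = \langle \hat X \rangle + \langle \hat Y \rangle$.

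\begin{lemma}[Measurable selection] \label{lem:selection}
The infimum in \eqref{eqn:Levy.distance} is attained by some $\gamma$ which is a Borel function of $(F, G)$. In particular, $\W_\circ(F, G) = 0$ only if $F = G$.
\end{lemma}
\begin{proof}
The set $\Gamma(F, G)$ contains $F \otimes \delta_0 + \delta_0 \otimes G$. Write $w = \|x\|^2 + \|y\|^2$. For $\phi \in C_b(H)$, the functions $\phi(x)\|x\|^2/w$, $\phi(y)\|y\|^2/w$ and $\|x - y\|^2/w$ are bounded and continuous on $H^2 \setminus \{0\}$. So the graph of $\Gamma$ is closed and the cost is continuous.

We claim that $\Gamma(F, G)$ is compact. The measures $w\gamma$ have a common total mass, so it suffices to prove tightness. Given $\varepsilon > 0$, choose $0 < \delta < r$ such that $\|x\|^2 (F + G)(\dd x)$ gives mass less than $\varepsilon$ to $\{\|x\| < \delta\} \cup \{\|x\| > r\}$. Next choose a compact $K \ni 0$ with $(F + G)(K^c) < \varepsilon/r^2$. One may take the union of $\{0\}$ with large compact subsets of $\{\|x\| \geq 1\}$ and of the shells $\{2^{-n} \le \|x\| < 2^{1-n}\}$, $n \geq 1$. The set $\{(x, y) \in K^2 : \|x\| \vee \|y\| \ge \delta\}$ is compact in $H^2 \setminus \{0\}$. Its complement has $w\gamma$-mass at most $\varepsilon + 2r^2 (F + G)(K^c) \le 3\varepsilon$, which proves the claim.

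A continuous function on a Borel subset of a product of Polish spaces, with non-empty compact sections, has a Borel selection of minimizers \cite[Corollary 1]{BP73}. This gives the first statement. A minimizer of zero cost lives on the diagonal, which gives the second.
\end{proof}

Until the proof of Theorem \ref{thm:main} we assume that $\bX$ has independent innovations. By (C1) and (C4), $\langle \hat X \rangle$ is deterministic, and we may take $V$, $c^X$ and $F^X$ to be $\bF^Y$-predictable.

\begin{definition}[Realization]
A realization is an extension of $(\Omega^Y, \bP^Y)$ carrying a filtration $\bG$ and a process $Z$ with the following properties. The filtration satisfies the usual conditions, and $\bF^Y$ is immersed in it. The process $Z$ is a square-integrable $\bG$-martingale which starts at $a$ and has the same characteristics as $\hat X$.
\end{definition}

\begin{lemma} \label{lem:gluing}
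The laws of $(\hat X, \hat Y)$ under bicausal couplings are exactly the laws of $(Z, \hat Y)$ in realizations.
\end{lemma}
\begin{proof}
By (C3), a bicausal coupling with its joint filtration is a realization with $Z = \hat X$.

Conversely, in a realization $Z$ has the law of $\hat X$, by (C4). Let $k(z, \dd \omega)$ be a regular conditional distribution of $\bP^X$ given $\hat X = z$. Conditionally on the whole realization, draw $\omega^X$ from $k(Z, \cdot)$. Then $\omega^X \sim \bP^X$ and $\hat X(\omega^X) = Z$. We check that the law of $(\omega^X, \omega^Y)$ is bicausal.

Let $f$ be bounded and $\cF_t^X$-measurable. The increments of $\hat X$ after $t$ are independent of $\cF_t^X$. So $f^* := \int f \, \dd k(Z, \cdot)$ is a.s.~a function of $(Z_s)_{s \le t}$, and is $\cG_t$-measurable. For bounded $\cF_T^Y$-measurable $g$, immersion gives
\[
\bE[fg] = \bE[f^* g] = \bE\big[f^* \bE[g|\cF_t^Y]\big] = \bE\big[f \, \bE[g|\cF_t^Y]\big].
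\]
Thus $\bE[f|\cF_T^Y]$ is $\cF_t^Y$-measurable, which is one of the two causality conditions.

For the other, let $g$ be bounded and $\cF_t^Y$-measurable. By (C4), the increments of $Z$ after $t$ are independent of $\cG_t$. Hence $\bE[g|\cF_T^X] = \bE[g|Z] = \bE[g|(Z_s)_{s \le t}]$, which is $\cF_t^X$-measurable.
\end{proof}

In a realization, $(Z, \hat Y)$ is a martingale in $H \times H$ with $\langle (Z, \hat Y) \rangle = V$. Write its characteristics as
\begin{equation} \label{eqn:joint}
\begin{bmatrix} c_t^X & q_t \\ q_t^* & c_t^Y \end{bmatrix} \dd V_t \quad \text{and} \quad \gamma_t(\dd x \dd y) \dd V_t.
\end{equation}
For $t \in J$, let $\rho_t$ be the law of $(\Delta Z_t, \Delta \hat Y_t)$ given $\cG_{t-}$.

\begin{lemma}[Lower bound] \label{lem:lower}
In every realization, $\bE\|Z_T - Y\|^2$ is at least the right hand side of \eqref{eqn:main}. Equality holds if and only if, almost surely,
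\begin{itemize}
\item[(a)] $\rho_t$ is optimal for $\W_2(p_t^X, p_t^Y)$ for all $t \in J$;
\item[(b)] $\gamma_t$ is optimal for $\W_\circ(F_t^X, F_t^Y)$ for $\dd V$-a.e.~$t \in J^c$;
\item[(c)] $\Tr q_t = \|(c_t^X)^{1/2} (c_t^Y)^{1/2}\|_*$ for $\dd V$-a.e.~$t \in J^c$.
\end{itemize}
\end{lemma}
\begin{proof}
Applying (C1) and (C2) to $Z - \hat Y$ gives
\begin{align*}
\bE\|Z_T - Y\|^2 = \|a - b\|^2 &+ \bE \sum_{t \in J} \int \|x - y\|^2 \dd \rho_t \\
&+ \bE \int_{J^c} \Big( \Tr(c_t^X + c_t^Y - 2q_t) + \int \|x - y\|^2 \dd \gamma_t \Big) \dd V_t.
\end{align*}
By (C2) and (C3), $\rho_t$ couples $p_t^X$ and $p_t^Y$. By uniqueness of compensators, $\gamma_t \in \Gamma(F_t^X, F_t^Y)$ almost everywhere. Positivity of the block operator in \eqref{eqn:joint} means that $q_t = (c_t^X)^{1/2} O (c_t^Y)^{1/2}$ for a contraction $O$. Hence $\Tr q_t \le \|(c_t^X)^{1/2} (c_t^Y)^{1/2}\|_*$. Both claims follow by comparing with \eqref{eqn:main} term by term.
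\end{proof}

\begin{proposition}[Attainment] \label{prop:construction}
There is a realization satisfying (a), (b) and (c).
\end{proposition}
\begin{proof}
The atoms of $\dd \langle \hat X \rangle$ are the points of $J$, so its restriction $m$ to $J^c$ is atomless. Write $c^X_t \dd V_t = \bar c_t m(\dd t)$ and $1_{J^c} F_t^X \dd V_t = \bar F_t m(\dd t)$ with $\bar c$ and $\bar F$ deterministic.

We use two facts about kernels between Polish spaces \cite[Chapter 1]{K17}. Their disintegrations and densities have jointly measurable versions. Also, a probability kernel is the image of Lebesgue measure on $[0,1]$ under a jointly measurable map.

{\it Step 1: the extension.} Choose $\bF^Y$-stopping times $\tau_n$ with values in $(0,T] \cup \{\infty\}$ whose graphs are disjoint and have union $\{\Delta \hat Y \ne 0\} \cup (\Omega^Y \times J)$. We include each $t \in J$ as a constant time. Adjoin the following objects, independent of each other and of $\bY$:
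\begin{itemize}
\item a cylindrical Wiener process $W$ on $H$, run with the clock $m$;
\item a Poisson random measure $\mathsf{p}$ on $(0,T] \times (H \setminus \{0\}) \times [0,1]$ with intensity $m(\dd t) \bar F_t(\dd x) \dd u$;
\item independent uniform variables $U_n$ on $[0,1]$.
\end{itemize}
Write $U(t) = U_n$ when $t = \tau_n$. Let $\bG$ be the usual augmentation of the filtration generated by $\bF^Y$, $W$, $\mathsf{p}$ and the processes $U_n 1_{\{\tau_n \le t\}}$.

If all $U_n$ were revealed at time zero, $\bF^Y$ would be immersed by independence, and $W$ and $\mathsf{p}$ would keep their independent increments. The same therefore holds in the smaller filtration $\bG$. On $\{t < \tau_n\}$, the generators up to time $t$ do not involve $U_n$. So $U_n$ is independent of $\cG_{\tau_n-} \vee \cF_T^Y$.

If $f \geq 0$ is $\bG$-predictable, then $f(\tau_n, \cdot, \cdot)$ is $\cG_{\tau_n-}$-measurable. Integrating out $U_n$, summing over $n$, and using \eqref{eqn:compensator} and (C3), we get
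\begin{equation} \label{eqn:marking}
\bE \sum_{t: \Delta \hat Y_t \ne 0} f(t, \Delta \hat Y_t, U(t)) = \bE \iiint f(t, y, u) \, \dd u \, F_t^Y(\dd y) \dd V_t.
\end{equation}

{\it Step 2: jumps in $J$.} For $t \in J$ choose an $\cF_{t-}^Y$-measurable optimal coupling $\rho_t$ of $p_t^X$ and $p_t^Y$. Represent it as the image of $p_t^Y(\dd y) \dd u$ under $(y, u) \mapsto (\phi_t(y, u), y)$, and put $\chi_t = \phi_t(\Delta \hat Y_t, U(t))$. By Step 1, the law of $(\chi_t, \Delta \hat Y_t)$ given $\cG_{t-}$ is $\rho_t$. In particular $\bE[\chi_t | \cG_{t-}] = 0$ and $\sum_{t \in J} \bE\|\chi_t\|^2 \le \langle \hat X \rangle_T$. Hence
\[
Z^1_s = \sum_{t \in J, \, t \le s} \chi_t
\]
is an $L^2$-convergent sum of orthogonal martingales. It is purely discontinuous, and by (C2) its jump compensator is $1_J F^X_t \dd V_t$.

{\it Step 3: the other jumps.} By Lemma \ref{lem:selection} there is a predictable optimal $\gamma_t \in \Gamma(F_t^X, F_t^Y)$ for $t \in J^c$. On $\{y \neq 0\}$ it is the image of $F_t^Y(\dd y) \dd u$ under $(y, u) \mapsto (\phi_t(y, u), y)$. On $\{y = 0\}$ it equals $r_t(x) F_t^X(\dd x) \delta_0(\dd y)$. Here $\phi$ and $r \in [0,1]$ are predictable. Let $\mathsf{n}$ be the point measure with atoms
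\begin{align*}
&\big(t, \phi_t(\Delta \hat Y_t, U(t)), \Delta \hat Y_t\big) && \text{for } t \in J^c \text{ with } \Delta \hat Y_t \neq 0, \\
&(t, x, 0) && \text{for atoms } (t, x, u) \text{ of } \mathsf{p} \text{ with } u \le r_t(x).
\end{align*}
As $m$ is atomless, the atoms of $\mathsf{p}$ a.s.~occur at distinct times, none of which is a $\tau_n$. So $\mathsf{n}$ has at most one atom at each time.

By \eqref{eqn:marking}, the atoms of the first kind have compensator $1_{J^c} 1_{\{y \ne 0\}} \gamma_t \dd V_t$. Those of the second kind have compensator
\[
r_t(x) \bar F_t(\dd x) \delta_0(\dd y) m(\dd t) = 1_{J^c} 1_{\{y = 0\}} \gamma_t \dd V_t.
\]
Thus $\mathsf{n}$ has compensator $1_{J^c} \gamma_t \dd V_t$. Forgetting $y$ and discarding atoms with $x = 0$ gives a point measure $\mathsf{n}'$ with compensator $\bar F_t m(\dd t)$. Put
\[
Z^2_s = \int_{(0,s] \times H} x \, \big( \mathsf{n}'(\dd t \dd x) - \bar F_t(\dd x) m(\dd t) \big).
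\]
This is a purely discontinuous square-integrable martingale. Its jump measure is $\mathsf{n}'$, because $m$ is atomless.

{\it Step 4: the continuous part.} Abbreviate $c = c_t^X$ and $e = c_t^Y$, and note that $\Tr c \le 1$ by (C1). Let $S = c^{1/2} e^{1/2}$ have polar decomposition $O|S|$. The partial isometry $O$ vanishes on $\ker e$. It is predictable, being the strong limit of $S(|S| + \delta)^{-1}$ as $\delta \downarrow 0$.

The operators $\Psi^\delta = c^{1/2} O e^{1/2} (e + \delta)^{-1}$ are bounded for each $\delta > 0$, and
\[
\Psi^\delta e^{1/2} = c^{1/2} O e (e + \delta)^{-1} \longrightarrow c^{1/2} O
\]
in Hilbert-Schmidt norm, with norms at most $1$. By the It\^o isometry and dominated convergence, $\int \Psi^\delta \dd \hat Y^c$ converges in $L^2$ to a continuous martingale $\Xi$. Its covariance is $c^{1/2} O O^* c^{1/2} \dd V$, and its cross-covariance with $\hat Y^c$ is $c^{1/2} O e^{1/2} \dd V$. Put
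\[
Z^3 = \Xi + \int \bar c^{1/2} (I - OO^*) \dd W.
\]
Since $W$ is orthogonal to $\hat Y^c$ and $OO^*$ is a projection, $Z^3$ has covariance $c \, \dd V$. Its cross-covariance density with $\hat Y^c$ is $q = c^{1/2} O e^{1/2}$, and $\Tr q = \Tr(OS^*) = \Tr |S|$.

Finally, $Z = a + Z^1 + Z^2 + Z^3$ has the characteristics of $\hat X$, and the jump measure of $(Z, \hat Y)$ on $J^c$ is $\mathsf{n}$. Steps 2, 3 and 4 give (a), (b) and (c) respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\bX$ has independent innovations, then \eqref{eqn:main} and the existence of an optimizer follow from Lemmas \ref{lem:gluing} and \ref{lem:lower} and Proposition \ref{prop:construction}.

For the converse, let $\bY$ be a copy of $\bX$. The left hand side of \eqref{eqn:main} is then zero, so every term on the right vanishes. By (C2) and Lemma \ref{lem:selection}, two independent copies of $\hat X$ a.s.~have the same characteristics. These are therefore deterministic, and (C4) applies.
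\end{proof}

\begin{corollary}[Optimal couplings]
If $\bX$ has independent innovations, a bicausal coupling is optimal if and only if $(\hat X, \hat Y)$ satisfies (a), (b) and (c) in the joint filtration.
\end{corollary}

\begin{remark}
The local costs in \eqref{eqn:main} have appeared in special cases. For two Gaussian processes in discrete time, the sum over $J$ is the column decomposition in \cite[Section 2]{GMWW26}. Pointwise optimization of the correlation between continuous noises is used in \cite{BBBE20, BT19, JL25}. For two L\'evy processes in $\R^d$, the cost $\BW^2 + \W_\circ^2$ was identified in \cite{KL25} for Markovian couplings, and immersion couplings are treated in \cite{LO26}. In Theorem \ref{thm:main} the characteristics of $\hat Y$ may be random, and neither $X$ nor $Y$ need be Markov or a semimartingale.
\end{remark}

\section{Elliptical distributions} \label{sec:elliptical}
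We adapt the co-monotonicity argument of \cite{BBLZ17, BKR22, R85}. The coordinates of a spherical vector are generally not stochastically monotone, so we work with the squared radii $S_t = \xi_1^2 + \cdots + \xi_t^2$, where $S_0 = 0$.

Let $\xi$ have a log-convex or log-concave generator $g$, and put $\mathcal{I} = (0, \sup\{s : g(s) > 0\})$. For $t < N$ the vector $\xi_{1:t}$ has generator
\begin{equation} \label{eqn:generator}
g_t(s) = \int_{\R^{N-t}} g(s + \|z\|^2) \dd z = C_{N-t} \int_s^\infty (w - s)^{\frac{N - t}{2} - 1} g(w) \dd w,
\end{equation}
where $C_{N-t} > 0$. This is positive and finite on $\mathcal{I}$. Indeed, integrability forces a log-convex $g$ to be non-increasing, and a log-concave $g$ to be bounded with exponential decay. The law of $\xi_t$ given $\xi_{1:(t-1)}$ is symmetric and depends only on $S_{t-1}$.

\begin{lemma}[Radial monotonicity] \label{lem:radial}
Let $2 \le t \le N$ and condition on $S_{t-1} = s \in \mathcal{I}$.
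\begin{itemize}
\item[(i)] $|\xi_t|$ is stochastically increasing in $s$ if $g$ is log-convex, and stochastically decreasing if $g$ is log-concave.
\item[(ii)] If $t \le N - 1$, then $S_t$ is stochastically increasing in $s$ in both cases.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Conditionally, $(\xi_t, \ldots, \xi_N)$ is a uniform unit vector times an independent radius with density proportional to $r^{N-t} g(s + r^2)$. For $s < s'$ and $r < r'$, log-convexity gives
\[
g(s' + r'^2) g(s + r^2) \ge g(s' + r^2) g(s + r'^2),
\]
and log-concavity gives the reverse inequality. So the radius is monotone in the likelihood ratio order, and hence stochastically.

(ii) The conditional probability of $\{S_t > v\}$ equals $1$ for $s \ge v$. For $s < v$ it equals
\[
\frac{1}{g_{t-1}(s)} \int_v^\infty (w - s)^{-1/2} g_t(w) \dd w.
\]
The integral is non-decreasing in $s$. Since $t \le N - 1$, the exponent in \eqref{eqn:generator} for $g_{t-1}$ is non-negative, so $g_{t-1}$ is non-increasing.
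\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptical}]
As $L$ and $M$ are invertible and lower triangular, bicausal couplings of $(\mu, \nu)$ correspond to bicausal couplings of $(\xi, \eta)$. Under such a coupling, $\xi_t$ and $\eta_t$ are symmetric given the joint past. Hence $\bE[\xi_s \eta_t] = 0$ for $s \neq t$, and
\[
\bE\|X - Y\|^2 = \|a - b\|^2 + \Tr(A) + \Tr(B) - 2 \sum_{t=1}^N (L^\top M)_{tt} \bE[\xi_t \eta_t].
\]
Take the Knothe-Rosenblatt coupling and replace $\eta_t$ by $-\eta_t$ whenever $(L^\top M)_{tt} < 0$. This preserves bicausality and the law of $\eta$, and the cost becomes the right hand side of \eqref{eqn:elliptical}. It remains to show that $|\bE[\xi_t \eta_t]| \le \kappa_t$ for every bicausal coupling.

If the laws are equal, then $\kappa_t = 1$ and this is the Cauchy-Schwarz inequality. If $\xi$ is Gaussian, condition on the past to get $|\bE[\xi_t \eta_t]| \le \bE \int_0^1 Q^\eta_t \Phi^{-1} \dd u = \kappa_t$, where $Q^\eta_t$ is the conditional quantile function of $\eta_t$.

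Now assume (ii) and fix $t$. Let $\varphi_k(s, \cdot)$ be the quantile function of $|\xi_k|$ given $S_{k-1} = s$. Then $\psi_k(s, u) = s + \varphi_k(s, u)^2$ is the conditional quantile function of $S_k$. Define, for $k = t - 1, \ldots, 1$,
\[
f_{t-1}(s; u_t) = \varphi_t(s, u_t), \qquad f_{k-1}(s; u_{k:t}) = f_k\big(\psi_k(s, u_k); u_{(k+1):t}\big).
\]
Denote the corresponding objects for $\eta$ by primes, and put
\[
v_k(s, s') = \int_{(0,1)^{t-k}} f_k(s; u) f_k'(s'; u) \dd u.
\]
By Lemma \ref{lem:radial}, for $k \ge 1$ the non-negative functions $f_k(\cdot; u)$ and $f'_k(\cdot; u)$ are monotone in the same direction. By the rearrangement inequality, the expectation of $f_k(S_k; u) f_k'(S_k'; u)$ given the joint past at time $k - 1$ is largest when $S_k$ and $S_k'$ are conditionally comonotonic. Integrating over $u$ gives
\[
\bE[v_k(S_k, S_k')] \le \bE[v_{k-1}(S_{k-1}, S_{k-1}')].
\]
The same inequality applied to $|\xi_t|$ and $|\eta_t|$ starts the chain
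\[
|\bE[\xi_t \eta_t]| \le \bE|\xi_t \eta_t| \le \bE[v_{t-1}(S_{t-1}, S'_{t-1})] \le \cdots \le v_0(0, 0).
\]
The comonotonic coupling of two symmetric laws has equal signs and comonotonic absolute values. So under the Knothe-Rosenblatt coupling every step is an equality, and $v_0(0,0) = \kappa_t$.
\end{proof}

\section{Examples} \label{sec:examples}
We begin with two cases in which the static problems in \eqref{eqn:main} have closed-form solutions. Kernels $k(s,t)$ are square integrable and vanish for $t > s$.

\begin{example}[Brownian filtrations]
Let $H = L^2([0,T]; \R^d)$ and $X_s = \int_0^s k(s,t) \dd W_t$, with $k$ deterministic and matrix-valued, in the filtration of the Brownian motion $W$. Let $Y$ be any centered adapted process in the filtration of a Brownian motion $W'$. By martingale representation, $Y_s = \int_0^s \ell(s,t) \dd W'_t$ with $\ell$ predictable in $t$. The forecasts are continuous, and \eqref{eqn:main} becomes
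\[
\AW_2^2(\bX, \bY) = \bE\|X\|^2 + \bE\|Y\|^2 - 2\, \bE \int_0^T \Big\| \int_t^T k(s,t)^\top \ell(s,t) \dd s \Big\|_* \dd t.
\]
For two fractional Brownian motions this is \cite[Theorem 1.1]{JL25}. For $T = 1$, $X = W$ and $Y_s = (W'_s)^2 - s$, we have $\ell(s,t) = 2W'_t$ for $t \le s$. The squared distance is then $\frac{7}{6} - \frac{16}{15}\sqrt{2/\pi}$, and the optimal correlation is the sign of $W'_t$.
\end{example}

\begin{example}[L\'evy noise]
Let $d = 1$ and replace $W, W'$ by centered square-integrable real L\'evy processes, with volatilities $\sigma, \sigma' \geq 0$ and L\'evy measures $F, G$. As before, $k$ is deterministic and $\ell$ is predictable. Matching jumps of equal sign in decreasing order of size shows that $\max_{\gamma \in \Gamma(F,G)} \int xy \, \dd \gamma$ equals
\[
\int_0^\infty \!\! \int_0^\infty \big( F(x, \infty) \wedge G(y, \infty) + F(-\infty, -x) \wedge G(-\infty, -y) \big) \dd x \dd y.
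\]
Let $\beta_+$ be this number plus $\sigma \sigma'$, and let $\beta_-$ be the same quantity with $G$ reflected. With $\theta_t = \int_t^T k(s,t) \ell(s,t) \dd s$, we obtain
\[
\AW_2^2(\bX, \bY) = \bE\|X\|^2 + \bE\|Y\|^2 - 2\, \bE \int_0^T (\beta_+ \theta_t^+ + \beta_- \theta_t^-) \dd t.
\]
\end{example}

Because $\bY$ is arbitrary in \eqref{eqn:main}, we can minimize over it.

\begin{proposition}[Barycenters] \label{prop:barycenter}
Let $X^j_s = \int_0^s k_j(s,t) \dd W_t$, $1 \le j \le n$, be real-valued, in the filtration of a scalar Brownian motion. Suppose the kernels are deterministic and $\int_t^T k_i(s,t) k_j(s,t) \dd s > 0$ for all $i, j$ and a.e.~$t$. Let $\lambda_j > 0$ sum to one, and let $\bar{\bX}$ have kernel $\sum_j \lambda_j k_j$. Then $\bY$ minimizes $\sum_j \lambda_j \AW_2^2(\bX^j, \bY)$ among all filtered processes if and only if $\AW_2(\bar{\bX}, \bY) = 0$.
\end{proposition}
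\begin{proof}
Use the clock $V_t = t + \langle \hat Y \rangle_t$. Put $w_j = (\dd t/\dd V_t)^{1/2} k_j(\cdot, t) \in H$, $\bar w = \sum_j \lambda_j w_j$ and $c = c_t^Y$. By \eqref{eqn:main}, the objective is a constant plus
\[
\|b\|^2 + \bE \int \Big( \int \|y\|^2 F_t^Y(\dd y) + \Tr c - 2 \sum_j \lambda_j \|c^{1/2} w_j\| \Big) \dd V_t.
\]
Choose unit vectors $e_j$ with $e_j \cdot c^{1/2} w_j = \|c^{1/2} w_j\|$, and let $Kh = \sum_j \lambda_j (w_j \cdot h) e_j$. In Hilbert-Schmidt norm,
\[
\Tr c - 2 \sum_j \lambda_j \|c^{1/2} w_j\| = \|c^{1/2} - K\|_{\mathrm{HS}}^2 - \sum_{i,j} \lambda_i \lambda_j (e_i \cdot e_j)(w_i \cdot w_j) \ge -\|\bar w\|^2.
\]
Equality forces $c^{1/2} = K$ and, unless all $w_j$ vanish, $e_1 = \cdots = e_n$. Then $c = K^*K = \bar w \otimes \bar w$, and this $c$ does give equality. The integral $\int \|\bar w\|^2 \dd V_t$ does not depend on $\bY$. So the minimizers are the processes with the mean and characteristics of $\bar{\bX}$. By \eqref{eqn:main}, these are the processes at distance zero from $\bar{\bX}$.
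\end{proof}

\begin{example}[Ornstein-Uhlenbeck processes]
It is asked in \cite[Section 1.2]{GMWW26} whether the adapted barycenter of Ornstein-Uhlenbeck processes is a diffusion. That paper treats the discrete-time analogue. For processes started at zero we have $k_j(s,t) = \sigma_j e^{-\alpha_j (s - t)}$ with $\sigma_j > 0$. By Proposition \ref{prop:barycenter}, the unique barycenter is
\[
\bar X_s = \int_0^s \phi(s - t) \dd W_t, \qquad \phi(u) = \sum_j \lambda_j \sigma_j e^{-\alpha_j u}.
\]
The identity $\bar X_s = \phi(0) W_s + \int_0^s \phi'(s - t) W_t \dd t$ is a Volterra equation of the second kind, so $\bar X$ generates the filtration of $W$. If $\bar X$ is Markov and $0 < r < s$, then $\int_0^r \phi(s - t) \dd W_t$ must be a multiple of $\bar X_r$. By linear independence of exponentials, $e^{-\alpha_j(s - r)}$ then does not depend on $j$. Hence the barycenter is a Markov diffusion exactly when all the $\alpha_j$ are equal.
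\end{example}

\begin{example}[Student distributions] \label{eg:Student}
Let $\xi$ have generator proportional to $(n - 2 + s)^{-(n + N)/2}$, where $n > 2$ is the number of degrees of freedom. Then $\xi_t = (n - 2 + S_{t-1})^{1/2} z_t(U_t)$. Here the $U_t$ are independent uniforms, and $z_t$ is the quantile function of the density proportional to $(1 + x^2)^{-(n + t)/2}$. If $\eta$ has $n'$ degrees of freedom and corresponding functions $\tilde z_t$, then \eqref{eqn:elliptical} holds with
\[
\kappa_t = \sqrt{(n - 2)(n' - 2)} \int_0^1 z_t \tilde z_t \, \dd u \ \prod_{k < t} \int_0^1 \sqrt{(1 + z_k^2)(1 + \tilde z_k^2)} \, \dd u.
\]
\end{example}

The last two examples show that the hypotheses of our theorems cannot simply be dropped.

\begin{example}[Generators of opposite type] \label{eg:mixed}
Let $N = 2$, let $\xi$ be as in Example \ref{eg:Student}, and let $\eta$ be uniform on the disc of radius $2$, so that its generator is log-concave. Take $a = b = 0$, $L = \diag(w_1, w_2)$ and $M = I$. After optimizing the second step, the maximum of $\bE[X \cdot Y]$ is
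\[
h(w_1, w_2) = \max \bE \Big[ w_1 \xi_1 \eta_1 + w_2 C \sqrt{n - 2 + \xi_1^2} \sqrt{4 - \eta_1^2} \Big],
\]
where $C > 0$ and the maximum is over couplings of $\xi_1$ and $\eta_1$. The first term is maximal only for the comonotonic coupling. The second is maximal only when $|\xi_1|$ and $|\eta_1|$ are counter-monotonic. Thus $h(1,1) < h(1,0) + h(0,1)$. Since $h$ is continuous, it is not linear on $(0, \infty)^2$, and no constants $\kappa_1, \kappa_2$ make \eqref{eqn:elliptical} true for all $L$.
\end{example}

\begin{example}[Two general marginals]
Let $\epsilon_1, \epsilon_2$ be independent symmetric signs. Let $\mu$ and $\nu$ be the laws of $(\epsilon_1, (1 + \epsilon_1)\epsilon_2)$ and $(\epsilon_1, (1 - \epsilon_1)\epsilon_2)$. Both are centered, and $(p_1^X, p_2^X)$ has the same law as $(p_1^Y, p_2^Y)$. Yet $\AW_2(\mu, \nu) > 0 = \AW_2(\mu, \mu)$. So for general pairs, no formula in terms of the means and the laws of the characteristics can exist.
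\end{example}

\section{Conclusion} \label{sec:conclusion}
Independence of the innovations of one marginal reduces quadratic adapted transport to static problems between local characteristics, and the Gaussian formula \eqref{eqn:GW} is one instance of this reduction. Several questions remain. We have not solved the elliptical problem for generators of opposite type or for vector-valued time steps. Proposition \ref{prop:barycenter} relies on a positivity condition, and uniqueness of continuous-time barycenters without it remains to be understood. Finally, our use of orthogonality is specific to the quadratic cost, so other costs will need different ideas.

\end{document}
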